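\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Com}{\mathrm{Com}}
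\newcommand{\Bi}{\mathrm{Bispan}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\PSC}{\mathbf{ParSumCat}}
\newcommand{\PSS}{\mathbf{ParSumSSet}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}

\title{A parsummable strictification of rig categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Lenz's equivalence between parsummable and symmetric monoidal categories to algebras over arbitrary operads. In particular, every symmetric rig category can be replaced by a category with a partial sum and a partial product that satisfy all axioms of a commutative semiring strictly. We prove corresponding results for higher categories and in the global setting, and deduce that symmetric rig categories model all connective ultra-commutative global ring spectra.
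\end{abstract}

\maketitle

\section*{Introduction}
A symmetric monoidal category can rarely be replaced by a strictly commutative monoid in categories. Lenz \cite{L1} proved that the obstruction disappears once the operation is allowed to be partial. Namely, Schwede's \emph{parsummable categories} \cite{Sch}, in which two objects can be added if their supports in $\omega=\{1,2,\dots\}$ are disjoint, have the same homotopy theory as symmetric monoidal categories.

Many examples from algebraic $K$-theory carry a second operation that distributes over the first, making them \emph{rig categories} \cite{Lap}. Here classical strictification achieves even less: in May's bipermutative categories \cite{May}, both symmetries and one of the two distributivity isomorphisms survive. In this article we extend Lenz's theorem to multiplicative structures, and thereby remove all of these isomorphisms at once.

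A parsummable category $\cC$ has a version $\cC[U]$ with supports in any countable set $U$. As multiplications we use natural and strictly biadditive functors $\cC[U]\times\mathcal D[V]\to\mathcal E[U\times V]$. For every coloured operad $\cO$ this leads to a category $\Alg_\cO(\PSC)$ of strict algebras.

\begin{introthm}[see Theorem~\ref{thm:cat}]\label{A}
Let $\cO$ be any coloured operad in groupoids. The localization of $\Alg_\cO(\PSC)$ at the underlying equivalences of categories is equivalent to the $\infty$-category $\Rig_\cO(\Cat)$ of coherent $\cO$-algebras in symmetric monoidal categories.
\end{introthm}

For the trivial operad this is the equivalence of homotopy theories of \cite{L1}, which we do not use in the proof. The symmetric groups are not required to act freely on $\cO$, so we may also take the commutative operad. Then the theorem replaces any symmetric rig category by a category in which objects with \emph{disjoint} supports can be added, objects with \emph{coprime} supports can be multiplied, and both operations are strictly unital, associative, commutative, and distributive (Example~\ref{ex:coprime}).

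The result is not special to $1$-categories. Write $\cS$ for the $\infty$-category of spaces.

\begin{introthm}[see Theorem~\ref{thm:higher}]\label{B}
Let $\cO$ be any coloured simplicial operad, $J$ a small category, and $\cV\subset\Fun(J,\cS)$ a replete full subcategory closed under finite products. Then $J$-diagrams of strict $\cO$-algebras in parsummable simplicial sets whose underlying diagrams lie in $\cV$ model $\Rig_\cO(\cV)$.
\end{introthm}

This covers symmetric monoidal $(\infty,n)$-categories and $E_k$-rig $(\infty,n)$-categories. Finally, parsummable categories were invented for global homotopy theory, and our comparison holds there too.

\begin{introthm}[see Theorems~\ref{thm:spaces} and~\ref{thm:weak}, Corollary~\ref{cor:weak}]\label{C}
Let $\cO$ be a coloured operad in sets. With respect to the global weak equivalences, each of
\[
\Alg_\cO(\PSC),\qquad\Alg_\cO(\PSS),\qquad\Rig_\cO(\Cat)
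\]
localizes to the $\infty$-category of product-preserving functors $\TT^\op\to\cS$. Here $\TT$ consists of the free $\cO$-rig spaces on finite groupoids. The analogous non-equivariant, $G$-equivariant, and $G$-global statements hold as well.
\end{introthm}

For the commutative operad these functors are the space-valued global Tambara functors, before group completion. We obtain a multiplicative form of the global Thomason theorem that motivated \cite{L1}: connective ultra-commutative global ring spectra are a localization of symmetric rig categories (Corollary~\ref{cor:spectra}).

\subsection*{Related work}
Lenz has extended his theorem to $G$-global weak equivalences \cite{L2}, where he also introduced parsummable simplicial sets, and to $G$-equivariant equivalences of categories \cite{L4}. His global Thomason theorem is proved in \cite{L3}. Strictly commutative models for $E_\infty$-spaces and $E_\infty$-quasi-categories are due to Sagave--Schlichtkrull \cite{SS}, Sagave--Schwede \cite{SSch}, and Kodjabachev--Sagave \cite{KS}. All of these results concern a single operation.

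Multiadditive functors of permutative categories were organized into a multicategory by Elmendorf and Mandell \cite{EM}, and our coherent rigs are those of Gepner, Groth, and Nikolaus \cite{GGN}. Strictly commutative multiplications do not always suffice: Lawson \cite{Law} showed that they fail for $\Gamma$-spaces. We avoid this problem by using only supports with at least two elements, a variant of the positivity condition in \cite{SS}.

The non-equivariant part of Theorem~\ref{C} is closest to work on the multiplicativity of Mandell's inverse $K$-theory functor \cite{Man} from $\Gamma$-categories to permutative categories. Elmendorf \cite{El}, Johnson--Yau \cite{JY}, Yau \cite{Yau}, and Manco \cite{Manco} show that it preserves algebras over non-symmetric operads, and $E_n$-algebras after a change of operad. Our Construction~\ref{constr:C} combines Mandell's idea with the categories of cells used in \cite{L2}.

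\subsection*{Outline}
Section~\ref{sec:back} introduces strict and coherent rigs. In Section~\ref{sec:strict} we find compact projective generators for the homotopy theory of strict rigs; the key is a multiplicative replacement functor built from probability distributions. Section~\ref{sec:main} proves Theorems~\ref{A} and~\ref{B}, and Section~\ref{sec:weak} completes the proof of Theorem~\ref{C}. In Section~\ref{sec:outlook} we pass to ring spectra.

\section{Background}\label{sec:back}
We identify categories with their nerves and write $\Cat$ for the $(2,1)$-category of small categories. Localizations are $\infty$-categorical. A homotopical functor is a \emph{homotopy equivalence} if it has a homotopical inverse up to zig-zags of natural weak equivalences; it then induces an equivalence of localizations. Throughout, $\cO$ is a small coloured symmetric operad in Kan complexes. This includes operads in groupoids and in sets.

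\subsection{Parsummable categories and simplicial sets}
For a set $S$, let $ES$ be the chaotic category on $S$, so that $(ES)_n=S^{n+1}$. Put $\cM=\Inj(\omega,\omega)$. If $Y$ is an $E\cM$-simplicial set, then $Y_n$ has $n+1$ commuting $\cM$-actions. A simplex $y$ is \emph{$k$-supported} on a finite set $A$ if it is fixed by the $k$-th action of every $u\in\cM$ that fixes $A$ pointwise. We call $Y$ \emph{tame} if such an $A$ exists for all $y$ and $k$. In this case there is a smallest one, $\supp_k(y)$, and we have \cite[Section~2]{L2}:
\begin{enumerate}
\item[(S1)] $(u_0,\dots,u_n).y$ only depends on the restrictions of the $u_k$ to $\supp_k(y)$;
\item[(S2)] $\supp_k((u_0,\dots,u_n).y)=u_k(\supp_k y)$;
\item[(S3)] $\supp_k(\alpha^*y)\subset\supp_{\alpha(k)}(y)$ for every simplicial operator $\alpha$.
\end{enumerate}
The box product $Y\boxtimes Y'\subset Y\times Y'$ consists of the pairs whose $k$-supports are disjoint for every $k$. A \emph{parsummable simplicial set} is a commutative monoid for $\boxtimes$. If $Y$ is a category, then the $k$-support of a chain is the support of its $k$-th object, and we recover Schwede's parsummable categories. Thus $\PSC\subset\PSS$ is a full subcategory.

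The inclusion $Y^{\boxtimes m}\subset Y^m$ is always a homotopy equivalence. Indeed, choose $v_1,\dots,v_m\in\cM$ with disjoint images. The edges $(1,v_i)$ of $E\cM$ give a homotopy from the identity of $Y^m$ to a map into $Y^{\boxtimes m}$, and this homotopy preserves $Y^{\boxtimes m}$.

\subsection{Strict rigs}
Let $\cI$ be the simplicial category of finite sets with $\cI(A,B)=E\Inj(A,B)$. An \emph{$\cI$-space} is a simplicial functor $X$ from $\cI$ to simplicial sets. We extend it to a simplicial functor on countable sets by $X(U)=\colim_{A\subset U}X(A)$; then $X(\omega)$ is a tame $E\cM$-simplicial set. An \emph{$\cI$-monoid} is an $\cI$-space with a vertex $0\in X(\varnothing)$ and simplicially natural maps $\oplus\colon X(A)\times X(B)\to X(A\sqcup B)$ that are unital, associative, and commutative.

\begin{defi}
A \emph{strict $\cO$-rig} $X$ consists of an $\cI$-monoid $X_c$ for each colour $c$, together with maps
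\[
\cO(c_1,\dots,c_n;d)\times X_{c_1}(A_1)\times\dots\times X_{c_n}(A_n)\to X_d(A_1\times\dots\times A_n)
\]
for $n\ge0$, simplicially natural in the $A_i$. These have to satisfy the unit, associativity, and equivariance axioms of an $\cO$-algebra, and to be additive in each variable:
\[
o(\dots,0,\dots)=0,\qquad o(\dots,x\oplus x',\dots)=o(\dots,x,\dots)\oplus o(\dots,x',\dots).
\]
Here we suppress the canonical bijections between iterated sums and products of sets. We write $\cA$ for the category of strict $\cO$-rigs, and $\cA^{\mathrm{cat}}$ for the full subcategory where all $X_c(A)$ are categories.
\end{defi}

For tame $Y$ and finite $A\subset\omega$, let $Y[A]\subset Y$ consist of the simplices all of whose supports lie in $A$. A simplex of $\cI(A,B)$ acts via any extension to $E\cM$. Since every finite set is isomorphic to a subset of $\omega$, (S1)--(S3) show that this defines an $\cI$-space $Y[-]$ with $Y[\omega]=Y$. The functor $Y\mapsto Y[-]$ is fully faithful. If $Y$ is parsummable, then the sums $Y[A]\times Y[B]\to Y[A\cup B]$ for disjoint $A,B$ make $Y[-]$ an $\cI$-monoid.

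\begin{defi}
An object of $\Alg_\cO(\PSS)$ is a family of parsummable simplicial sets $Y_c$ with a strict $\cO$-rig structure on the $\cI$-monoids $Y_c[-]$. We define $\Alg_\cO(\PSC)$ in the same way.
\end{defi}

The additive part of the next lemma is familiar from \cite{SSch,L3}.

\begin{lemma}\label{lem:tame}
$\Alg_\cO(\PSS)$ is a full subcategory of $\cA$. For $X\in\cA$, the $X_c(\omega)$ naturally form an object of this subcategory, and the natural map $X\to X(\omega)[-]$ is an isomorphism at every infinite set. If $X\in\cA^{\mathrm{cat}}$, then $X(\omega)$ lies in $\Alg_\cO(\PSC)$.
\end{lemma}
\begin{proof}
All operations extend to countable sets. For simplices $x,x',x_i$ over $\omega$ and $n\ge1$ we claim that
\begin{equation}\label{eq:supp}
\supp_k(x\oplus x')\subset\supp_kx\sqcup\supp_kx',\qquad
\supp_ko(x_1,\dots,x_n)\subset\prod_i\supp_kx_i.
\end{equation}
Given $a\notin\supp_kx_i$, choose $u\in\cM$ that fixes $\supp_kx_i$ pointwise and misses $a$. The $k$-th action of $1\times\dots\times u\times\dots\times1$ fixes $o(x_1,\dots,x_n)$. By (S2), the $k$-support of this simplex therefore contains no tuple with $i$-th entry $a$. The argument for sums is the same. Hence the operations restrict to $X(\omega)[-]$, where they inherit the axioms.

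For $(x,x')\in X_c(\omega)^{\boxtimes2}$ define
\begin{equation}\label{eq:sum}
x+x'=(v_0,v_1,\dots).(x\oplus x'),
\end{equation}
where $v_k\colon\omega\sqcup\omega\to\omega$ is any injection that restricts to the inclusions on $\supp_kx$ and $\supp_kx'$. By (S1) and \eqref{eq:supp} this is independent of choices. It is simplicial, equivariant, unital, associative, and commutative: in each case both sides arise from the same external sum by injections agreeing on its supports. This sum induces $\oplus$. Conversely, any parsummable structure is recovered from its external sum by \eqref{eq:sum}, which proves fullness. The remaining claims are immediate.
\end{proof}

\begin{ex}\label{ex:coprime}
Let $\cC\in\Alg_{\Com}(\PSC)$, with external product $\otimes\colon\cC\times\cC\to\cC[\omega^2]$ and unit $1\in\cC[\{1\}]$. Call $x,y\in\cC$ \emph{coprime} if each number in $\supp x$ is coprime to each number in $\supp y$. Multiplication of integers is then injective on $\supp x\times\supp y$. Extend it to an injection $m\colon\omega^2\to\omega$ and put $xy=m_*(x\otimes y)$. For a morphism $(f,g)$ between coprime pairs, apply to $f\otimes g$ the morphism of $E\Inj(\omega^2,\omega)$ joining the two chosen injections.

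By (S1) and \eqref{eq:supp} this is a well-defined functor on the full subcategory of coprime pairs. That subcategory is equivalent to $\cC\times\cC$, since we can move supports into the powers of $2$ and of $3$. For the same reasons, the identities
\[
xy=yx,\quad 1x=x,\quad 0x=0,\quad (xy)z=x(yz),\quad x(y+z)=xy+xz
\]
hold strictly on objects and morphisms, whenever factors are coprime and summands are disjointly supported.
\end{ex}

\subsection{Coherent rigs}\label{sub:coh}
Let $\Gamma$ be the operad whose colours are the finite pointed sets and whose operations are the pointed maps $S_1\wedge\dots\wedge S_n\to T$. For an $\infty$-category $\cV$ with finite products, let $\Rig_\cO(\cV)$ consist of the $(\cO\times\Gamma)$-algebras $M$ in $\cV$ for which each $M_c(-)$ is a special $\Gamma$-object. We abbreviate $M_c=M_c(S^0)$.

Suppose $\cV$ is presentable and cartesian closed. Then $(\cO\times\Gamma)$-algebras are $\cO$-algebras for the Day convolution of $\Gamma$-objects \cite[\S2.2.6]{HA}. If $M$ is special, so is $M(S\wedge-)^V$ for all $S$ and all $V\in\cV$. Hence the reflection onto $\CMon(\cV)$ is symmetric monoidal \cite[2.2.1.9]{HA}. It follows that the free commutative monoid functor is symmetric monoidal, which characterizes the tensor product of \cite[Theorem~5.1]{GGN}. Thus $\Rig_\cO(\cV)\simeq\Alg_\cO(\CMon(\cV))$ is the $\infty$-category of $\cO$-semirings of \cite{GGN}. By a \emph{symmetric rig category} we mean an object of $\Rig_\Com(\Cat)$; in particular, its distributivity maps are invertible.

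We will use the following standard facts.
\begin{enumerate}
\item[(R1)] If $\cV\subset\Fun(J,\cS)$ is replete, full, and closed under finite products, then $\Rig_\cO(\cV)$ is the full subcategory of $\Fun(J,\Rig_\cO(\cS))$ of objects whose underlying diagrams lie in $\cV$. This holds since algebras in cartesian structures are functors satisfying a Segal condition \cite[2.4.2.5]{HA}.
\item[(R2)] $\Rig_\cO(\cS)$ is presentable. The functors $M\mapsto M_c$ are jointly conservative and preserve limits and sifted colimits \cite[\S3.2]{HA}. The left adjoint of $\Rig_\cO(\cS)\to\Alg_\cO(\cS)$ takes free commutative monoids in each colour.
\item[(R3)] A strict $\cO$-algebra in simplicial sets has an underlying algebra in $\cS$. If the symmetric groups act freely on $\cO$, this identifies $\Alg_\cO(\cS)$ with the localization of the projective model category of strict algebras \cite[Section~7]{PS}.
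\item[(R4)] Let $\TT$ be a small full subcategory of a cocomplete $\infty$-category $\mathcal D$, closed under finite coproducts. If the functors $\Map(T,-)$ for $T\in\TT$ preserve sifted colimits and are jointly conservative, then $\mathcal D\simeq\Fun^\times(\TT^\op,\cS)$ via the restricted Yoneda embedding \cite[5.5.8.22]{HTT}.
\end{enumerate}

\subsection{Global equivalences}\label{sub:types}
A \emph{universe} for a finite group $H$ is a countable $H$-set $\cU$ with infinitely many orbits of each isomorphism type.

\begin{lemma}\label{lem:univ}
If $X$ is an $\cI$-space with $H$-action, then every equivariant injection $\cU\to\cU'$ of universes induces a weak equivalence $X(\cU)^H\to X(\cU')^H$.
\end{lemma}
\begin{proof}
There is an equivariant bijection $\cU\cong\cU'$, and it is joined to the given injection by an $H$-fixed edge of $E\Inj(\cU,\cU')$.
\end{proof}

A \emph{type} $\tau=(c,H,\phi)$ consists of a colour $c$, a finite group $H$, and a homomorphism $\phi$ from $H$ to the monoid of vertices of $\cO(c;c)$. For $X\in\cA$ and an $H$-set $U$, put $X^\tau(U)=X_c(U)^H$, using the diagonal action. Let $\cF_1$ be the set of types with $H=1$, and fix a set of types $\cF\supset\cF_1$.

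\begin{defi}
A map in $\cA$ is an \emph{$\cF$-weak equivalence} if it induces weak equivalences on $X^\tau(\cU)$ for all $\tau\in\cF$, where $\cU$ is a universe for the group of $\tau$. A map in $\cA^{\mathrm{cat}}$ is an \emph{$\cF$-equivalence} if it induces equivalences of these categories.
\end{defi}

The set $\cF_1$ gives the underlying (weak) equivalences. The set $\cF_\gl$ of all types with trivial $\phi$, up to isomorphism, gives the global ones. For a group $G$, the $G$-objects in $\cO$-algebras are the algebras over an operad with operations $\cO(c_1,\dots,c_n;d)\times G^n$. The types coming from all homomorphisms $H\to G$ then give the $G$-global notions of \cite{L2}, and the injective ones give the $G$-equivariant notions. By Lemma~\ref{lem:tame}, the inclusions $\Alg_\cO(\PSS)\subset\cA$ and $\Alg_\cO(\PSC)\subset\cA^{\mathrm{cat}}$ are homotopy equivalences for all of these classes.

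For $M\in\Rig_\cO(\cS)$, write $M^{h\tau}$ for the homotopy fixed points of $H$ acting on $M_c$ via $\phi$. This functor is corepresented by a rig $\FF\tau$. Let $\TT_\cF\subset\Rig_\cO(\cS)$ be the full subcategory of finite coproducts of the $\FF\tau$ with $\tau\in\cF$, and put
\[
\Mod_\cF(\cV)=\Fun^\times(\TT_\cF^\op,\cV).
\]
By (R2) and (R4), $\Mod_{\cF_1}(\cS)\simeq\Rig_\cO(\cS)$. Restriction to $\TT_{\cF_1}$ thus defines a functor $\rho\colon\Mod_\cF(\cS)\to\Rig_\cO(\cS)$. It preserves sifted colimits and extends the inclusion of $\TT_\cF$, so it is left adjoint to the restricted Yoneda embedding $y$. As $\rho y\simeq\mathrm{id}$, the functor $y$ is fully faithful. The unit consists of \emph{comparison maps}
\[
M(\FF\tau)\to(\rho M)^{h\tau}.
\]
Working levelwise, we get the same structure for $\Cat\subset\Fun(\Delta^\op,\cS)$, embedded via Rezk's classifying diagram \cite{Rezk}.

\section{The homotopy theory of strict rigs}\label{sec:strict}
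The category $\cA$ consists of the algebras over a many-sorted simplicial algebraic theory. Hence it is locally presentable and is tensored and cotensored over simplicial sets. Limits, cotensors, and filtered colimits are computed on the $X_c(A)$.

\subsection{Free rigs}
Omitting the addition from the definition of $\cA$, we get the category $\mathcal B$ of $\cO$-algebras in $\cI$-spaces for the Day convolution induced by $\times$. We write $\boxtimes$ also for the Day convolution induced by $\sqcup$, so that $\bP Y=\coprod_mY^{\boxtimes m}/\Sigma_m$ is the free $\cI$-monoid on an $\cI$-space $Y$.

\begin{lemma}
The left adjoint of $\cA\to\mathcal B$ is given by $\bP$ in each colour.
\end{lemma}
\begin{proof}
We claim that every natural map $\prod_iY_i(A_i)\to Z(\prod_iA_i)$ into an $\cI$-monoid $Z$ extends uniquely to a multiadditive natural map on the $\bP Y_i$. For an $\cI$-monoid $X$, let $\Hom(X,Z)(A)$ be the simplicial set of $\cI$-monoid maps $X\to Z(A\times-)$. As $Z$ is commutative, $\Hom(X,Z)$ is an $\cI$-monoid. Multiadditive maps $(X_1,\dots,X_n)\to Z$ correspond to multiadditive maps $(X_1,\dots,X_{n-1})\to\Hom(X_n,Z)$. Moreover, $\Hom(\bP Y_n,Z)(A)$ is the simplicial set of all maps $Y_n\to Z(A\times-)$. The claim follows by induction on $n$.

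Applying it to cotensors of $\bP Y_d$, we extend the operations of any $Y\in\mathcal B$ to $\bP Y$. The axioms and the universal property follow from uniqueness.
\end{proof}

We call a finite $H$-set \emph{ample} if it is faithful and has at least two elements.

\begin{constr}
Let $\bt=(\tau_i,A_i)_{i=1}^r$ be a list of types $\tau_i=(c_i,H_i,\phi_i)\in\cF$ and ample $H_i$-sets $A_i$. For $\bn\in\mathbb N^r$ put
\[
A^\bn=\prod_iA_i^{n_i},\qquad G_\bn=\prod_i\Sigma_{n_i}\wr H_i,
\]
and let $c^\bn$ be the list containing $n_i$ copies of $c_i$. By the usual formula for free operadic algebras, the functor $X\mapsto\prod_iX^{\tau_i}(A_i)$ on $\mathcal B$ is corepresented by the object $Y_\bt$ with
\begin{equation}\label{eq:free}
(Y_\bt)_d=\coprod_{\bn}\big(\cO(c^\bn;d)\times\cI(A^\bn,-)\big)/G_\bn.
\end{equation}
Hence $P_\bt=\bP Y_\bt$ corepresents the same functor on $\cA$.
\end{constr}

Ampleness guarantees that $G_\bn$ acts faithfully on the non-empty set $A^\bn$. Consequently, each $(P_\bt)_d$ is a coproduct of $\cI$-spaces
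\begin{equation}\label{eq:summand}
(Z\times\cI(B,-))/G,
\end{equation}
where $B$ is a disjoint union of sets $A^\bn$, $Z$ is the corresponding product of spaces $\cO(c^\bn;d)$, and $G$ is a product of groups $\Sigma_m\wr G_\bn$. This group acts faithfully on $B$, and hence freely on each $E\Inj(B,U)$.

\begin{rk}
Singletons have to be excluded even for $H=1$. If an object $x$ of a commutative algebra is supported on one point, then the symmetry of $x\otimes x$ is the identity.
\end{rk}

\subsection{A multiplicative replacement}
A map in $\cA$ is a \emph{level equivalence} or \emph{level fibration} if it induces weak equivalences or Kan fibrations, respectively, on $X^\tau(A)$ for all $\tau\in\cF$ and all ample $A$. Since $X^\tau(\cU)$ is a filtered colimit of such terms, level equivalences are $\cF$-weak equivalences.

\begin{lemma}\label{lem:level}
These classes define a combinatorial simplicial model structure on $\cA$. On its localization $\mathcal L$, the functors $X^\tau(A)$ and $X^\tau(\cU)$ preserve sifted colimits. Homotopy colimits of simplicial objects are given by diagonals.
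\end{lemma}
\begin{proof}
Kan's functor $\mathrm{Ex}^\infty$ preserves finite limits and receives a natural map from the identity. Applying it to each $X_c(A)$ thus gives a fibrant replacement in $\cA$. The cotensors $X^{\Delta^1}$ provide path objects, so the model structure exists by Quillen's path object argument \cite[2.5--2.6]{BM}.

It suffices to treat filtered colimits and geometric realizations \cite[5.5.8.17]{HTT}, and such diagrams lift to $\cA$ \cite[1.3.4.25]{HA}. Filtered colimits in $\cA$ commute with $X^\tau(A)$. So they preserve level equivalences and are homotopy colimits.

Let $X_\bullet$ be a simplicial object of $\cA$. The axioms of a strict rig are degreewise conditions, so $\diag X_\bullet$ is a strict rig. A family of maps $\diag X_\bullet\to Y$ preserves the operations if and only if all the adjoint maps $X_n\to Y^{\Delta^n}$ do. Hence $\diag X_\bullet$ is the geometric realization in $\cA$. It commutes with $X^\tau(A)$ and preserves level equivalences, so it is the homotopy colimit. This proves the claim for $X^\tau(A)$, and $X^\tau(\cU)$ is a filtered colimit of these functors.
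\end{proof}

We call $X$ \emph{stable} if $X^\tau(A)\to X^\tau(\cU)$ is a weak equivalence for every $\tau\in\cF$ and every equivariant injection of an ample set into a universe. Additively, one could make $X$ stable by passing to $X(-\times\omega)$. To respect strictly commutative products we need another way of enlarging sets.

\begin{constr}
Let $DU$ be the set of finitely supported probability distributions on $U$ with rational weights. Then $D$ preserves injections and filtered unions, and $D\varnothing=\varnothing$. Pushforward, product measures, and Dirac measures give natural injections
\[
DU\sqcup DV\to D(U\sqcup V),\qquad DU\times DV\to D(U\times V),\qquad U\to DU.
\]
The first two make $D$ lax symmetric monoidal for $\sqcup$ and for $\times$. They are compatible with distributivity, by naturality of the second in the inclusions $V\to V\sqcup V'\leftarrow V'$. The third is monoidal for both structures.

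Hence $X\circ D$ is a strict $\cO$-rig whenever $X$ is, and $X\to X\circ D$ is a morphism. We put $RX=X\circ D\circ D$ and write $\eta\colon X\to RX$ for the natural map.
\end{constr}

\begin{lemma}\label{lem:R}
$RX$ is stable, and $\eta$ is an $\cF$-weak equivalence. If $X$ is stable, then $\eta$ is a level equivalence. A map $f$ is an $\cF$-weak equivalence if and only if $Rf$ is a level equivalence.
\end{lemma}
\begin{proof}
Let $A$ be an ample $H$-set. There are infinitely many distributions on $A$ with pairwise distinct weights, and they have trivial stabilizers. So $DA$ has infinitely many free orbits. If $a$ lies in one of them and $K\subset H$ is a subgroup, then the uniform distribution on $Ka$ has stabilizer $K$. Hence $DDA$ is a universe, and so is $DD\cU$. All claims now follow from Lemma~\ref{lem:univ}.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\cA_\cF$ be the localization of $\cA$ at the $\cF$-weak equivalences.
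\begin{enumerate}
\item $\cA_\cF$ is cocomplete. The object $P_\bt$ corepresents $X\mapsto\prod_iX^{\tau_i}(\cU_i)$, where $\cU_i\supset A_i$ are universes, and this functor preserves sifted colimits.
\item Let $J$ be a small category and $\mathcal K\subset\Fun(J,\cA_\cF)$ a replete full subcategory. The preimage of $\mathcal K$ in $\Fun(J,\cA)$, localized at the objectwise $\cF$-weak equivalences, is equivalent to $\mathcal K$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:R}, $R$ descends to $\mathcal L$, where $R\eta$ and $\eta R$ become equivalences. It is therefore a reflection onto the stable objects \cite[5.2.7.4]{HTT}. As it inverts exactly the $\cF$-weak equivalences, it identifies $\cA_\cF$ with the stable objects of $\mathcal L$. These are closed under sifted colimits by Lemma~\ref{lem:level}. Since $P_\bt$ is cofibrant,
\[
\Map_{\cA_\cF}(P_\bt,X)\simeq\prod_i(RX)^{\tau_i}(A_i)\simeq\prod_i(RX)^{\tau_i}(\cU_i)\simeq\prod_iX^{\tau_i}(\cU_i).
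\]
This proves (1).

For (2), applying $R$ shows that we may restrict to diagrams of stable rigs. Between these, $\cF$-weak equivalences are level equivalences. The diagrams in question form a full subcategory of the projective model category $\Fun(J,\cA)$ that is closed under weak equivalences. The localization of such a subcategory embeds fully faithfully, as mapping spaces on both sides are computed by the same three-arrow zig-zags \cite[6.2 and 8.2]{DK}. Finally, $\Fun(J,\cA)$ localizes to $\Fun(J,\mathcal L)$ by \cite[1.3.4.25]{HA}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\subsection{From strict rigs to coherent rigs}
The spaces $\mathcal P(n)=E\Inj(\omega^n,\omega)$ for $n\ge0$ form an operad under $(p;p_1,\dots,p_n)\mapsto p\circ(p_1\times\dots\times p_n)$. They are contractible and have free $\Sigma_n$-actions. So the symmetric groups act freely on $\mathcal Q=\cO\times\mathcal P$, and the projection $\mathcal Q\to\cO$ is an equivalence. We use it to identify coherent algebras over these two operads. For $Y\in\mathcal B$, the $Y_c(\omega)$ form a strict $\mathcal Q$-algebra, with $(o,p)$ acting as $p_*\circ o$.

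\begin{constr}
For $X\in\cA$ and a finite set $S$, put $\gamma X_c(S_+)=X_c(\omega)^{\boxtimes S}$. Summation over fibres makes this a special $\Gamma$-space, as in \cite{Sch}. For a simplex $(o,p)$ of $\mathcal Q$ we define
\[
\prod_{i=1}^n\gamma X_{c_i}(S_{i+})\to\gamma X_d((S_1\times\dots\times S_n)_+),\qquad
(x^i_s)\mapsto\big(p_*o(x^1_{s_1},\dots,x^n_{s_n})\big)_{s_1,\dots,s_n}.
\]
The entries on the right have disjoint supports by \eqref{eq:supp}. By \eqref{eq:supp}, \eqref{eq:sum}, and multiadditivity, $p_*o$ preserves $0$ and $+$ in each variable. So these maps are natural in the pointed sets $S_{i+}$, and $\gamma X$ is a strict $(\mathcal Q\times\Gamma)$-algebra. Passing to the underlying coherent algebra gives a functor
\[
\Psi\colon\cA_\cF\to\Rig_\cO(\cS),\qquad(\Psi X)_c=X_c(\omega).
\]
\end{constr}

For a type $\tau=(c,H,\phi)$ we have $H$-equivariant weak equivalences of underlying spaces
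\[
X_c(\cU)\leftarrow E\Inj(\cU,\omega)\times X_c(\cU)\to X_c(\omega),
\]
where $H$ acts on the right hand term via $\phi$ alone. They give a natural map
\[
\beta\colon X^\tau(\cU)\to X_c(\cU)^{hH}\simeq(\Psi X)^{h\tau}.
\]

\begin{prop}\label{prop:free}
The images under $\beta$ of the tautological vertices of $P_\bt^{\tau_i}(\cU_i)$ exhibit $\Psi P_\bt$ as $\coprod_i\FF\tau_i$.
\end{prop}
\begin{proof}
Write $Y=Y_\bt$, $P=P_\bt$, and $E_i=E\Inj(A_i,\omega)$, which is a free contractible $H_i$-space. The homotopy fixed points in question are represented by the tautological $H_i$-maps $E_i\to Y_{c_i}(\omega)\to P_{c_i}(\omega)$. By (R2) it suffices to prove two claims.

\emph{First, $Y(\omega)$ corepresents $M\mapsto\prod_iM^{h\tau_i}$ on $\Alg_{\mathcal Q}(\cS)$.} By (R3), this functor is corepresented by the strict $\mathcal Q$-algebra freely generated by the $H_i$-spaces $E_i$, since that algebra is cofibrant. In colour $d$ it is
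\[
\coprod_\bn\Big(\cO(c^\bn;d)\times\mathcal P(n_1+\dots+n_r)\times\prod_iE_i^{n_i}\Big)\Big/G_\bn.
\]
Its map to \eqref{eq:free}, evaluated at $\omega$, is induced by the composition maps
\[
\mathcal P(n_1+\dots+n_r)\times\prod_iE_i^{n_i}\to E\Inj(A^\bn,\omega).
\]
Both sides are contractible with free $G_\bn$-action, so we get a weak equivalence on the quotients.

\emph{Second, $(\Psi P)_d$ is the free commutative monoid on $Y_d(\omega)$.} We drop the colour from the notation. The map from the free commutative monoid is given on the $m$-th summand by
\begin{equation}\label{eq:zig}
Y(\omega)^m_{h\Sigma_m}\to P(\omega)^m_{h\Sigma_m}\xleftarrow{\ \simeq\ }\big(P(\omega)^{\boxtimes m}\big)_{h\Sigma_m}\xrightarrow{\ +\ }P(\omega).
\end{equation}
The projection $Y^{\boxtimes m}(\omega)\to Y(\omega)^m$ is a weak equivalence. Indeed, on each summand it is obtained from a map $E\Inj(\coprod_jB_j,\omega)\to\prod_jE\Inj(B_j,\omega)$ by taking a product and dividing out a free action. Its image lies in $P(\omega)^{\boxtimes m}$, so \eqref{eq:zig} is identified with
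\[
Y^{\boxtimes m}(\omega)_{h\Sigma_m}\to Y^{\boxtimes m}(\omega)/\Sigma_m\subset P(\omega).
\]
The group $\Sigma_m$ acts freely here, because it permutes the disjoint non-empty images of the $B_j$. Thus the sum of the maps \eqref{eq:zig} is an equivalence.
\end{proof}

\begin{lemma}\label{lem:sat}
If $\cO$ is an operad in sets, then $\beta$ is an equivalence for $X=P_\bt$ and every type $\tau$.
\end{lemma}
\begin{proof}
Consider a summand \eqref{eq:summand}, evaluated at $\cU$. It has the form $W/G$ for the groupoid $W=Z\times E\Inj(B,\cU)$, where $Z$ is a set, $H\times G$ acts on both factors, and $G$ acts freely on $W$. The functor $(W/G)^H\to\Fun(EH,W/G)^H$ is fully faithful, so we have to show that it is essentially surjective.

An equivariant functor $EH\to W/G$ lifts along the covering $W\to W/G$. The lift $f$ is equivariant for the graph of some homomorphism $\psi\colon H\to G$. Its $Z$-component is thus constant at a point $z$ fixed by this graph. As $\cU$ is a universe, there is also an injection $i\colon B\to\cU$ fixed by the graph. The unique isomorphism between $f$ and the constant functor at $(z,i)$ is equivariant, and it descends to $W/G$.
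\end{proof}

\begin{thm}\label{thm:spaces}
Assume that $\cF=\cF_1$ or that $\cO$ is an operad in sets. There is an equivalence $\Theta\colon\cA_\cF\to\Mod_\cF(\cS)$ with $\Theta X(\FF\tau)\simeq X^\tau(\cU)$ and $\rho\Theta\simeq\Psi$, under which the comparison maps are given by $\beta$. In particular, $\Psi\colon\cA_{\cF_1}\to\Rig_\cO(\cS)$ is an equivalence for every $\cO$.
\end{thm}
\begin{proof}
Let $\TT'\subset\cA_\cF$ be spanned by the $P_\bt$. By Proposition~\ref{prop:gen} and (R4), we have $\cA_\cF\simeq\Fun^\times(\TT'^{\,\op},\cS)$. Consider the natural map
\[
\prod_iX^{\tau_i}(\cU_i)\simeq\Map(P_\bt,X)\xrightarrow{\ \Psi\ }\Map(\Psi P_\bt,\Psi X)\simeq\prod_i(\Psi X)^{h\tau_i},
\]
where the last equivalence comes from Proposition~\ref{prop:free}. It agrees with $\prod_i\beta$ on the identity of $P_\bt$, and hence everywhere by the Yoneda lemma. So it is an equivalence for all $X$ if the $H_i$ are trivial. If $\cO$ is an operad in sets, it is an equivalence for $X\in\TT'$ and all $\bt$ by Lemma~\ref{lem:sat}.

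In either case $\Psi$ restricts to an equivalence $\TT'\simeq\TT_\cF$, which defines $\Theta$. The displayed maps assemble into a natural map $\Theta X\to y\Psi X$. It is an equivalence on $\TT_{\cF_1}$, which proves the remaining claims.
\end{proof}

\subsection{Categories and higher categories}
\begin{thm}\label{thm:higher}
Let $\cV\subset\Fun(J,\cS)$ be a replete full subcategory closed under finite products. Consider the functors $J\to\Alg_\cO(\PSS)$ whose underlying diagrams of spaces lie in $\cV$ in every colour. Then $\Psi$ identifies their localization at the underlying weak equivalences with $\Rig_\cO(\cV)$.
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem:tame}, Proposition~\ref{prop:gen}(2), Theorem~\ref{thm:spaces}, and (R1).
\end{proof}

Taking complete Segal spaces or complete $\Theta_n$-spaces for $\cV$, we obtain the results on higher categories from the introduction.

To return to ordinary categories, recall the classifying diagram $\bN\cC$, the bisimplicial set with $(\bN\cC)_{k,l}=\Hom([k]\times E[l],\cC)$. The functor $\bN$ is fully faithful, and it preserves limits and filtered colimits. It takes equivalences to levelwise weak equivalences and reflects them \cite{Rezk}. Its left adjoint $h$ is left Quillen and all objects are cofibrant \cite{JT}, so $h$ sends levelwise weak equivalences to equivalences. Consequently, the unit $Z\to\bN hZ$ is a levelwise weak equivalence whenever $Z$ is levelwise weakly equivalent to a classifying diagram. Checking on representables shows that $h$ preserves finite products and that the set of objects of $hZ$ is $Z_{0,0}$.

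We call $M\in\Mod_\cF(\Cat)$ \emph{separated} if its comparison maps are fully faithful. We call $X\in\cA^{\mathrm{cat}}$ \emph{saturated} if $X^\tau(\cU)\to\Fun(EH,X_c(\cU))^H$ is an equivalence for all $\tau\in\cF$. For $\cF=\cF_1$ both conditions are vacuous.

\begin{thm}\label{thm:cat}
\begin{enumerate}
\item For every operad $\cO$ in groupoids, $\Psi\bN$ identifies the localization of $\Alg_\cO(\PSC)$ at the underlying equivalences with $\Rig_\cO(\Cat)$.
\item For every operad $\cO$ in sets and every $\cF$, the functor $\Theta\bN$ identifies the localization of $\Alg_\cO(\PSC)$ at the $\cF$-equivalences with the separated objects of $\Mod_\cF(\Cat)$. The localization of the full subcategory of saturated algebras is identified with $y(\Rig_\cO(\Cat))$.
\end{enumerate}
\end{thm}
\begin{proof}
We treat both parts together, with $\cF=\cF_1$ in (1). By Lemma~\ref{lem:tame} we may work in $\cA^{\mathrm{cat}}$. Regard a groupoid as a bisimplicial set that is constant in $k$. Then $h$ returns the groupoid, and the unit maps it to its classifying diagram. As $h$ and $\bN$ preserve finite products, they therefore lift to an adjunction
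\[
h\colon\Fun(\Delta^\op,\cA)\rightleftarrows\cA^{\mathrm{cat}}\colon\bN
\]
with invertible counit.

Let $\mathcal E$ be the full subcategory of those $X\in\Fun(\Delta^\op,\cA)$ for which $\Theta X$ is a separated object of $\Mod_\cF(\Cat)$. By Proposition~\ref{prop:gen}(2) and Theorem~\ref{thm:spaces}, $\mathcal E$ localizes to the separated objects. The functor $\bN$ lands in $\mathcal E$, since $\cC^H\to\Fun(EH,\cC)^H$ is fully faithful for every $H$-category $\cC$. It turns $\cF$-equivalences into objectwise $\cF$-weak equivalences, and it reflects them.

It remains to show that the unit is an objectwise $\cF$-weak equivalence for $X\in\mathcal E$. We know that $X_c(\omega)\to\bN hX_c(\omega)$ is a levelwise weak equivalence. Now consider
\[
X^\tau(\cU)\to(\bN hX)^\tau(\cU)=\bN\big((hX)^\tau(\cU)\big).
\]
Both sides represent categories, and via $\beta$ they embed fully faithfully into the same homotopy fixed points. So this map is fully faithful. It is bijective in bidegree $(0,0)$, hence also essentially surjective.

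Thus $h$ is a homotopy inverse of $\bN\colon\cA^{\mathrm{cat}}\to\mathcal E$. The same argument applies to the full subcategories on which the comparison maps are equivalences, which gives the statement about saturated algebras.
\end{proof}

\section{Weak homotopy equivalences}\label{sec:weak}
In this section $\cO$ is an operad in sets and $\cF$ is arbitrary.

\begin{thm}\label{thm:weak}
The inclusion $\Alg_\cO(\PSC)\subset\Alg_\cO(\PSS)$ is a homotopy equivalence with respect to the $\cF$-weak equivalences. The same is true for the inclusion of the saturated algebras.
\end{thm}

By Lemma~\ref{lem:tame} it suffices to construct a functor $C\colon\cA\to\cA^{\mathrm{cat}}$ with saturated values, together with a natural $\cF$-weak equivalence $\epsilon\colon CX\to X$.

\subsection{Sums of cells}
By a \emph{cell} we mean a finite poset with a greatest element.

\begin{constr}\label{constr:C}
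Let $X$ be an $\cI$-monoid and $U$ a countable set. An object of $CX(U)$ is a finite, unordered set $S$ of triples $(K_s,A_s,x_s)$. Here $K_s$ is a cell whose underlying set is contained in $U$, $A_s\subset U$ is finite, and $x_s\colon K_s\to X(A_s)$ is a simplicial map. We require the $K_s$ to be pairwise disjoint, and likewise the $A_s$.

A morphism to $(L_t,B_t,y_t)_{t\in T}$ consists of a map $\pi\colon T\to S$, monotone maps $f_t\colon K_{\pi(t)}\to L_t$, and injections $i_s\colon\coprod_{\pi(t)=s}B_t\to A_s$, such that
\[
x_s=(i_s)_*\bigoplus_{\pi(t)=s}y_tf_t\qquad\text{for all }s\in S.
\]
These data compose in the evident way.

Injections $U\to V$ act by transport of structure. Since morphisms do not refer to the embeddings into $U$, the results for two injections are canonically isomorphic. So $CX$ is an $\cI$-space, and taking unions of sets of triples makes it an $\cI$-monoid.

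If $X$ is a strict $\cO$-rig, we let an $n$-ary operation $o$ send $(S_1,\dots,S_n)$ to the set of all triples
\[
\big(K_{s_1}\times\dots\times K_{s_n},\ A_{s_1}\times\dots\times A_{s_n},\ o\circ(x_{s_1}\times\dots\times x_{s_n})\big),\qquad s_j\in S_j.
\]
On morphisms we take the products of the maps $\pi$, $f_t$, and $i_s$; the result is a morphism because $o$ is multiadditive. As no ordering of the triples is recorded, all axioms hold strictly, and $CX\in\cA^{\mathrm{cat}}$.
\end{constr}

The rig $CX$ is saturated. Indeed, an isomorphism in $CX_c(\cU)$ consists of bijections. So a homotopy fixed point endows the finite sets $S$, $\coprod K_s$, and $\coprod A_s$ with $H$-actions that are compatible with all the structure. Embedding the last two sets equivariantly into $\cU$ produces an isomorphic strict fixed point.

\begin{constr}
The \emph{total} of an object of $CX(U)$ is the triple
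\[
|K|=\prod_sK_s,\qquad|A|=\bigcup_sA_s,\qquad|x|=\bigoplus_sx_s\mathrm{pr}_s\colon|K|\to X(|A|).
\]
A morphism induces maps $|f|\colon|K|\to|L|$ and $i\colon|B|\to|A|$ with $|x|=i_*|y||f|$.

Consider a chain of $n$ morphisms, with totals $(|K^j|,|A^j|,|x^j|)$ for $0\le j\le n$. Let $\sigma(j)\in|K^n|$ be the image of the greatest element of $|K^j|$. Then $\sigma$ is an $n$-simplex of $|K^n|$. Let $u_j$ be the composite $|A^n|\to|A^j|\subset U$. We let $\epsilon$ send the chain to
\[
(u_0,\dots,u_n).(|x^n|\sigma)\in X(U)_n.
\]
\end{constr}

\begin{lemma}
This defines a natural morphism $\epsilon\colon CX\to X$ in $\cA$.
\end{lemma}
\begin{proof}
Let $\alpha\colon[m]\to[n]$ be a simplicial operator, and put $l=\alpha(m)$. Let $g\colon|K^l|\to|K^n|$ and $i\colon|A^n|\to|A^l|$ be the induced maps. The data $\sigma',u_j'$ of the restricted chain satisfy $\sigma\alpha=g\sigma'$ and $u_{\alpha(j)}=u_j'i$. Since $|x^l|=i_*|x^n|g$, the map $\epsilon$ commutes with $\alpha^*$.

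Acting on a chain by $(v_0,\dots,v_n)\in E\Inj(U,V)$ replaces $u_j$ by $v_ju_j$, up to transport of structure. So $\epsilon$ is a map of $\cI$-spaces. It is additive, as the total of a sum has cell $|K|\times|K'|$, set $|A|\sqcup|A'|$, and map $|x|\oplus|x'|$.

Finally, consider an operation $o$, say a binary one; other arities are treated identically. The total of the product has underlying set $|A|\times|A'|$. Its cell receives a diagonal map
\[
|K|\times|K'|\to\prod_{s,s'}K_s\times K'_{s'},
\]
which is natural and preserves greatest elements. By multiadditivity, the total map restricts along this diagonal to $o\circ(|x|\times|x'|)$. Hence $\epsilon$ commutes with $o$.
\end{proof}

\subsection{Fixed points}
Fix a finite group $H$, a universe $\cU$, and an $\cI$-monoid $X$ with $H$-action. Let $I_H$ be the category of finite $H$-subsets of $\cU$ and equivariant injections, and let $I_H^\subset$ be the filtered subcategory of inclusions.

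\begin{lemma}\label{lem:colim}
The map $\colim_{I_H^\subset}X(A)^H\to\colim_{I_H}X(A)^H$ of colimits in $\cS$ is an equivalence.
\end{lemma}
\begin{proof}
Consider $F=X(-)^H$ on the category of all countable $H$-sets and equivariant injections. Each comma category $I_H/U$ is equivalent to the filtered poset of finite $H$-subsets of $U$. So $F$ is left Kan extended from $I_H$, and our map is identified with the structure map $\iota\colon F(\cU)\to\colim F$.

Let $T=-\sqcup\cU$. The inclusion $\mathrm{id}\Rightarrow T$ induces a map $r\colon\colim F\to\colim FT$, which has the canonical map $\colim FT\to\colim F$ as a left inverse. By Lemma~\ref{lem:univ}, $FT$ is equivalent to a constant diagram, and the indexing category has an initial object. Hence $r\iota$, which factors as $F(\cU)\to F(\cU\sqcup\cU)\to\colim FT$, is an equivalence. It follows that $r$ and $\iota$ are equivalences.
\end{proof}

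\begin{proof}[Proof of Theorem~\ref{thm:weak}]
It remains to show that $\epsilon\colon CX(\cU)^H\to X(\cU)^H$ is a weak equivalence. Let $\mathscr D\subset CX(\cU)^H$ be the full subcategory of objects consisting of a single triple $(K,A,x)$ with $K\subset\cU^H$.

A morphism from such an object to a fixed object $(L_t,B_t,y_t)_t$ is the same as a monotone map $f\colon K\to|L|^H$ and an equivariant injection $i\colon|B|\to A$ with $x=i_*|y|f$. The poset $|L|^H$ contains the greatest element of $|L|$, so it is a cell, and we can embed its underlying set into $\cU^H$. Thus the inclusion of $\mathscr D$ has a right adjoint, and is in particular a weak equivalence.

Let $\Cell$ be the category of cells with underlying set in $\cU^H$. For a simplicial set $Z$, the last vertex map $\Cell/Z\to Z$ is defined by the simplices $\sigma$ as above. It is a weak equivalence. Indeed, its restriction to the category of simplices $\Delta/Z$ is the classical last vertex map. The inclusion $\Delta/Z\to\Cell/Z$ is a weak equivalence by Quillen's Theorem~A, since its slices are the categories $\Delta/K\simeq K\simeq *$.

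The functor $\mathscr D\to I_H^\op$, $(K,A,x)\mapsto A$, is the cartesian fibration classified by $A\mapsto\Cell/X(A)^H$. Let $\mathscr D'$ be its restriction to the opposite of $I_H^\subset$. By Thomason's homotopy colimit theorem \cite{Th} and Lemma~\ref{lem:colim}, the inclusion $\mathscr D'\to\mathscr D$ is a weak equivalence.

On $\mathscr D'$ all the injections $u_j$ are inclusions. So there $\epsilon$ is the composite
\[
\mathscr D'\to\Cell/X(\cU)^H\to X(\cU)^H.
\]
The first map compares the homotopy colimit of a filtered diagram with its colimit, and the second is the last vertex map. Both are weak equivalences.
\end{proof}

\begin{cor}\label{cor:weak}
The functor $\Rig_\cO(\Cat)\to\Mod_\cF(\cS)$ that sends $\mathscr C$ to $\FF\tau\mapsto|\mathscr C^{h\tau}|$ is a localization. Here $|-|$ denotes the classifying space, and the homotopy fixed points are formed in $\Cat$.
\end{cor}
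\begin{proof}
Localizing the saturated algebras at the $\cF$-equivalences gives $\Rig_\cO(\Cat)$ by Theorem~\ref{thm:cat}. Localizing them at the larger class of $\cF$-weak equivalences gives $\Mod_\cF(\cS)$ by Theorems~\ref{thm:spaces} and~\ref{thm:weak}. The induced functor is therefore a localization, and we only have to identify it.

Restriction along $[n]\to[n]\times E[n]$ defines a natural morphism $\diag\bN X\to X$ in $\cA$. For any category $\cC$, the map $\diag\bN\cC\to\cC$ is a weak equivalence, since all $\Fun(E[l],\cC)$ are equivalent to $\cC$. By Lemma~\ref{lem:level}, $\Theta X$ is thus the colimit over $\Delta^\op$ of $\Theta\bN X$. If $X$ is saturated and corresponds to $\mathscr C$, then $\Theta\bN X\simeq y\mathscr C$, and this colimit takes classifying spaces pointwise.
\end{proof}

This completes the proof of Theorem~\ref{C}. On $\Rig_\cO(\Cat)$, its weak equivalences are by definition the maps inverted by the above functor.

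\section{Outlook}\label{sec:outlook}
We finish with the passage to ring spectra, so let $\cO=\Com$. Let $\Bi$ be the $\infty$-category of bispans \cite[\S2.3]{CHLL} whose objects are spaces and whose morphisms $X\to Y$ are diagrams $X\leftarrow E\to S\to Y$ in which the last two maps have finite discrete fibres. Write $\Bi_{\mathrm{fin}}$ and $\Bi_\gl$ for the full subcategories of finite sets and of finite groupoids. We use two known results.
\begin{enumerate}
\item $\Rig_\Com(\cS)\simeq\Fun^\times(\Bi_{\mathrm{fin}},\cS)$, with the underlying space given by evaluation at the point \cite{CHLL}.
\item Connective ultra-commutative global ring spectra, with respect to finite groups, are equivalent to the additively grouplike objects of $\Fun^\times(\Bi_\gl,\cS)$ \cite[Theorem~8.20]{LLP}.
\end{enumerate}

\begin{lemma}
There is an equivalence $\Bi_\gl^\op\simeq\TT_{\cF_\gl}$.
\end{lemma}
\begin{proof}
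Define $\Lambda\colon\Bi^\op\to\Rig_\Com(\cS)$ by restricting corepresentable functors to finite sets. The underlying space of $\Lambda X$ is the colimit of $X^E$ over the groupoid of maps $E\to S$ of finite sets. So the restriction of $\Lambda$ along $\cS\to\Bi^\op$ preserves sifted colimits. It is the free rig functor on finite sets by the Yoneda lemma, and hence on all spaces.

The map $\Bi(X,Y)\to\Map(\Lambda Y,\Lambda X)$ is an equivalence for $Y=*$. Both sides turn colimits in $Y\in\cS$ into limits, the left one by descent. Thus $\Lambda$ is fully faithful, and it sends the finite groupoids onto $\TT_{\cF_\gl}$.
\end{proof}

\begin{cor}\label{cor:spectra}
The $\infty$-categories of connective $E_\infty$-ring spectra and of connective ultra-commutative global ring spectra (for finite groups) are localizations of $\Rig_\Com(\Cat)$. They are also localizations of the ordinary category $\Alg_\Com(\PSC)$.
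\end{cor}
\begin{proof}
They are the grouplike objects of $\Mod_{\cF_1}(\cS)$ and of $\Mod_{\cF_\gl}(\cS)$, respectively, by \cite{GGN} and by the above. Grouplike objects are the local objects for a set of shear maps, so they form reflective subcategories. Now apply Corollary~\ref{cor:weak} and Theorem~\ref{thm:cat}(1).
\end{proof}

The global localization is defined here through Tambara functors. We have not compared it with Schwede's pointset level construction $\mathbf K_\gl$.

\begin{rk}
The global statements need some hypothesis on $\cO$. For the Barratt--Eccles operad Lemma~\ref{lem:sat} fails: the $H$-fixed points of $(E\Sigma_2\times E\Inj(A^2,\cU))/\Sigma_2$ only see the trivial homomorphism $H\to\Sigma_2$, whereas the homotopy fixed points see all of them. Strict commutativity is thus what produces the multiplicative norms. We do not know whether the non-equivariant case of Theorem~\ref{thm:weak} extends from operads in sets to operads in groupoids.
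\end{rk}

\end{document}
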